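\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathfrak M}
\newcommand{\NN}{\mathfrak N}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\LL}{\mathcal L}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\prim}{\sideset{}{^{*}}\sum}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Ree}{Re}

\title{A prime plus a square\\[3pt]
An exceptional-set bound below $N^{1/2}(\log N)^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
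\maketitle

\begin{abstract}
Write $E_\square(N)$ for the number of positive integers up to $N$ that are
not the sum of a prime and a square. Using the recently proved Riemann
hypothesis for Dirichlet $L$-functions, we show that
\[
 E_\square(N)\ll N^{1/2}(\log N)^{3/2}(\log\log N)^{-1/2}.
\]
The best bound previously deduced from that hypothesis, due to Suzuki, is
larger by a factor $(\log\log N)^{9/2}$. The saving comes from the
Bombieri--Davenport inequality and from a large sieve weighted by the
reciprocal of the singular series. In intervals of length $N^{1-\eta}$ we
remove the power of $\log N$ entirely: such an interval, starting at $N$,
contains $O_\eta(N^{1/2}\log\log N)$ exceptions. The conjectured asymptotic
$E_\square(N)\sim N^{1/2}$ is not reached.
\end{abstract}

\section{Statement and scope}

Call a positive integer \emph{exceptional} if it is not of the form $p+k^2$
with $p$ prime and $k\ge0$ an integer. Let $E_\square(N)$ be the number of
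exceptional integers up to $N$. A square $m^2$ is exceptional unless $2m-1$
is prime, so $E_\square(N)\ge(1+o(1))N^{1/2}$. Hardy and Littlewood
\cite[Conjecture H]{HL} predicted that only finitely many nonsquares are
exceptional. The singular series attached to a nonsquare $n$ is
\[
 \SSS(n)=\prod_{p>2}\left(1-\frac{(n/p)}{p-1}\right).
\]

Our one deep input is the generalized Riemann hypothesis:
\begin{equation}\label{GRH}
 \Ree\rho=\tfrac12\quad
 \text{for every nontrivial zero $\rho$ of every Dirichlet $L$-function.}
\end{equation}
A proof was announced by Alp\"oge \cite{Al} in November 2026, and a complete
written account is given by Liu \cite[Theorem 1.1]{Liu}. We use \eqref{GRH}
as a theorem. These sources are recent preprints, and a cautious reader may
instead take \eqref{GRH} as a hypothesis throughout.

\begin{theorem}\label{thm:main}
For $N\ge16$,
\begin{equation}\label{eq:main}
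 E_\square(N)\ll\frac{N^{1/2}(\log N)^{3/2}}{(\log\log N)^{1/2}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:short}
Fix $\eta>0$. For $N\ge16$, the nonsquare exceptional integers $n$ in
$(N,N+N^{1-\eta}]$ satisfy $\sum_n\SSS(n)\ll_\eta N^{1/2}$. Consequently
\begin{equation}\label{eq:short}
 E_\square(N+N^{1-\eta})-E_\square(N)\ll_\eta N^{1/2}\log\log N.
\end{equation}
\end{theorem}

Pintz and Alth\"ofer \cite{PA} obtained
$E_\square(N)\ll_\eps N^{11/20+\eps}$ from the weaker assumption
$\Ree\rho\le7/8$, and Zhao \cite{Zhao} obtained the exponent $4/5$ without
any zero-free half-plane. Under \eqref{GRH} the exponent $1/2+\eps$ is due to
Mikawa \cite{Mi}. His logarithmic factor was reduced by Perelli and
Zaccagnini \cite{PZ} and then by Suzuki \cite{Su}, who proved
\begin{equation}\label{eq:suzuki}
 E_\square(N)\ll N^{1/2}(\log N)^{3/2}(\log\log N)^4.
\end{equation}
With \eqref{GRH} established, \eqref{eq:suzuki} is the bound to be improved.
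Theorem~\ref{thm:main} saves a factor $(\log\log N)^{9/2}$. For small $\eta$
we know of no earlier bound for the left side of \eqref{eq:short} better than
\eqref{eq:suzuki}, and there the saving is $(\log N)^{3/2}(\log\log N)^3$.

Both results fall short of the natural goal $E_\square(N)\sim N^{1/2}$.
We do not lower the exponent $3/2$ in \eqref{eq:main}, and summing
\eqref{eq:short} over intervals gives nothing better than \eqref{eq:main}.

We take our smooth weights from \cite{PA}. Balancing \eqref{GRH} against a
mean-square bound is the method of \cite{Mi,Su}. To this we add the
inequality of Bombieri and Davenport \cite{BD}, and a weighted large sieve
(Lemma~\ref{lem:weighted}) that removes the loss caused by small values of
$\SSS(n)$. Theorem~\ref{thm:short} combines three known ideas: testing against
the exceptional set itself, as in \cite{Wo}; inserting a sieve majorant after
Cauchy's inequality, as in \cite{RR}; and the shortening of Weyl differences
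in a short interval, as in \cite{PP}.

Throughout, $X$ is large and
\[
 Y=\sqrt X,\qquad \LL=\log X,\qquad \ell=\log\LL,\qquad \e(t)=\exp(2\pi it).
\]
A star restricts a sum to reduced residues or to primitive characters, and
$\|t\|$ is the distance from $t$ to $\Z$. For a periodic function $f$ on $\Z$,
its mean over a period is $\E f$. A quantity is \emph{negligible} if it is
$O_A(X^{-A})$ for every $A$.

\section{Character-sum and sieve inputs}

Let $\chi$ be a nonprincipal character modulo $q$, and let $t\ge2$.
Two standard consequences of \eqref{GRH} are
\begin{equation}\label{eq:GRH-sums}
 \sum_{p\le t}\chi(p)\log p\ll t^{1/2}\log^2(qt),\qquad
 \sum_{m\le t}\mu(m)\chi(m)\ll_\eps t^{1/2}(qt)^\eps;
\end{equation}
see \cite[Chapter 13]{MV} or \cite[Section 5.7]{IK}. For primitive $\psi$
modulo $r$, the function $L(s,\psi)$ has $O(\log(r(|t|+2)))$ nontrivial zeros
with ordinate in $[t,t+1]$.

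We use the large sieve \cite[Theorem 7.7]{IK} and its dual. If $n$ runs over
at most $J$ consecutive integers, then
\begin{align}
 \sum_{q\le U}\prim_{a\bmod q}\Bigl|\sum_n c_n\e(an/q)\Bigr|^2
 &\le(J+U^2)\sum_n|c_n|^2,\label{eq:LS}\\
 \sum_n\Bigl|\sum_{q\le U}\prim_{a\bmod q}z_{a/q}\e(-an/q)\Bigr|^2
 &\le(J+U^2)\sum_{q\le U}\prim_{a\bmod q}|z_{a/q}|^2.\label{eq:LS-dual}
\end{align}

Finally, the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} provides an
absolute constant $s_0\ge1$ with the following property. For large $K$ and
$z=K^{1/s_0}$ there are real numbers $\lambda_d$, supported on squarefree
$d\le K$ with all prime factors below $z$, such that $\lambda_1=1$,
$|\lambda_d|\le1$, and
\begin{equation}\label{eq:sieve}
 \nu(m):=\sum_{d\mid m}\lambda_d\ge0\quad(m\ge1),\qquad
 \sum_d\lambda_d\gamma(d)\ll\prod_{p<z}(1-\gamma(p)).
\end{equation}
The last bound is uniform over multiplicative $\gamma$ with
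$0\le\gamma(p)\le\min(2/3,2/p)$.

\section{Smooth weights and the square sum}

Choose nonnegative $v\in C_c^\infty((1/4,1/2))$ and
$w\in C_c^\infty((1/2,3))$, with $\kappa=\int v>0$ and $w=1$ on $[3/4,2]$.
Define
\begin{align*}
 S(\alpha)&=\sum_p(\log p)w(p/X)\e(p\alpha),&
 V(\beta)&=\int_\R w(t/X)\e(\beta t)\,dt,\\
 \Theta(\alpha)&=\sum_kv(k/Y)\e(k^2\alpha),&
 W(\beta)&=\int_\R v(t/Y)\e(\beta t^2)\,dt,
\end{align*}
and
\[
 R(n)=\int_0^1S(\alpha)\Theta(\alpha)\e(-n\alpha)\,d\alpha.
\]
Only primes occur in $S$, so $R(n)=0$ for every exceptional $n$.
Integration by parts shows that, for every $A$,
\begin{equation}\label{eq:VW}
 V(\beta)\ll_AX(1+X|\beta|)^{-A},\qquad
 W(\beta)\ll_AY(1+X|\beta|)^{-A}.
\end{equation}

For $(a,q)=1$ put $G(a,j;q)=\sum_{b\bmod q}\e((ab^2+jb)/q)$ and
$g_q(a)=G(a,0;q)/q$. In the expansion of $|G|^2$, only differences $d\bmod q$
with $q\mid2d$ survive. Hence
\begin{equation}\label{eq:gauss}
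 |G(a,j;q)|^2\le2q,\qquad |g_q(a)|^2\le2/q.
\end{equation}

\begin{lemma}\label{lem:theta}
Let $(a,q)=1$, $q\le2Y$ and $|\beta|\le1/(2qY)$. For every $A\ge0$,
\[
 \Theta(a/q+\beta)=g_q(a)W(\beta)+O_A\bigl(Y^{1/2}(q/Y)^A\bigr).
\]
In particular $\Theta(a/q+\beta)\ll Yq^{-1/2}$.
\end{lemma}
\begin{proof}
Poisson summation gives
\[
 \Theta(a/q+\beta)=\frac Yq\sum_{j\in\Z}G(a,j;q)
 \int_\R v(u)\e(X\beta u^2-jYu/q)\,du,
\]
and the term $j=0$ is $g_q(a)W(\beta)$. Let $j\ne0$. On the support of $v$,
the first derivative of the phase has absolute value at least $|j|Y/(2q)$,
the second has absolute value at most $Y/q$, and the third vanishes.
Integrating by parts $B$ times bounds the integral by $O_B((q/(|j|Y))^B)$.
Take an integer $B\ge A+2$, apply \eqref{eq:gauss}, and sum over $j$.
\end{proof}

\begin{lemma}\label{lem:model}
For $1\le P\le Y$ define the $1$-periodic function
\[
 \Theta_P(\alpha)=\sum_{q\le P}\ \sum_{\substack{a\in\Z\\(a,q)=1}}
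 g_q(a)W(\alpha-a/q).
\]
Then $\Theta(\alpha)-\Theta_P(\alpha)\ll YP^{-1/2}$, uniformly for real
$\alpha$.
\end{lemma}
\begin{proof}
By Dirichlet's theorem, $\alpha=a/q+\beta$ with $a,q,\beta$ as in
Lemma~\ref{lem:theta}. The main term in that lemma is a term of $\Theta_P$
if $q\le P$, and is $O(YP^{-1/2})$ otherwise. The error is $O(Y^{1/2})$.

Any other reduced fraction $a'/q'$ with $q'\le P$ satisfies
\[
 \Bigl|\alpha-\frac{a'}{q'}\Bigr|\ge\frac1{qq'}-\frac1{2qY}
 \ge\frac1{2qq'}\ge\frac1{4q'Y}.
\]
Let $U\le P$. The fractions with $U/2<q'\le U$ are $U^{-2}$-spaced. On each
side of $\alpha$, the $i$th nearest of those under consideration therefore
has $X|\alpha-a'/q'|\ge iY/(4U)$. By \eqref{eq:VW} and \eqref{eq:gauss}, they
contribute $O(YU^{-1/2}(U/Y)^2)$ in total. Summing over $U=P,P/2,\dots$
gives $O(P^{3/2}/Y)$. Both this and $Y^{1/2}$ are $O(YP^{-1/2})$.
\end{proof}

\section{The principal term and its size}

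For $X<n\le2X$, Fourier inversion yields
\[
 \int_\R V(\beta)W(\beta)\e(-n\beta)\,d\beta
 =\int_\R v(t/Y)w((n-t^2)/X)\,dt=\kappa Y.
\]
The sum $\sum^*_{a\bmod q}g_q(a)\e(-an/q)$ is multiplicative in $q$. At a
prime $q$ it equals the number of square roots of $n$ modulo $q$, minus one.
This is $0$ for $q=2$ and $(n/q)$ for odd $q$. Thus, for any finite set
$\mathcal Q$ of moduli,
\begin{equation}\label{eq:principal}
 \sum_{q\in\mathcal Q}\prim_{a\bmod q}\frac{\mu(q)}{\ph(q)}g_q(a)
 \int_\R V(\beta)W(\beta)\e\bigl(-n(a/q+\beta)\bigr)\,d\beta
 =\kappa Y\sum_{\substack{q\in\mathcal Q\\q\text{ odd}}}
 \frac{\mu(q)}{\ph(q)}\leg nq.
\end{equation}
For every integer $n$ put
\[
 \SSS_P(n)=\sum_{\substack{q\le P\\q\text{ odd}}}\frac{\mu(q)}{\ph(q)}\leg nq,
 \qquad
 \Pi_y(n)=\prod_{2<p\le y}\left(1-\frac{(n/p)}p\right)^{-1}.
\]

\begin{lemma}\label{lem:singular}
Let $n$ be a nonsquare with $1\le n\le X^2$. Uniformly for $y\ge\LL^{1/4}$
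and $X^{2/5}\le P\le X$,
\[
 \SSS(n)\asymp\Pi_y(n)^{-1},\qquad \SSS(n)\gg\ell^{-1},\qquad
 \SSS_P(n)=\SSS(n)+O(X^{-1/6}).
\]
\end{lemma}
\begin{proof}
The Kronecker symbol $\chi=(4n/\cdot)$ is a nonprincipal character modulo
$4n$. By \eqref{eq:GRH-sums} and partial summation, $\sum_{p>t}\chi(p)/p$
converges and is bounded uniformly for $t\ge\LL^4$. By Mertens' theorem,
$\sum 1/p$ over $\LL^{1/4}<p\le\LL^4$ is bounded. The $p$th factor of
$\SSS(n)$ is at least $1/2$, and its logarithm is $-\chi(p)/p+O(p^{-2})$.
This proves the first assertion. The choice $y=\LL^{1/4}$ gives the second.

For the third, put $b(q)=q\mu(q)\chi(q)/\ph(q)$. Then $b=(\mu\chi)*g$, where
$g$ is multiplicative and $g(p^j)=-\chi(p)^j/(p-1)$ for $j\ge1$. Since
$\sum_d|g(d)|d^{-1/2}\ll1$, \eqref{eq:GRH-sums} gives
$\sum_{q\le t}b(q)\ll_\eps t^{1/2}(nt)^\eps$. Hence $\sum_qb(q)/q$ converges,
and its tail beyond $P$ is $O_\eps(P^{-1/2}X^{3\eps})$. Its value is
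$L(1,\chi)^{-1}\sum_dg(d)/d$, which equals $\SSS(n)$ by comparison of Euler
factors.
\end{proof}

\section{A large sieve weighted by the singular series}

In this section and the next two, we fix
\begin{equation}\label{eq:DP}
 D=\LL^{1/4},\qquad P=Y/D,\qquad h(q)=\prod_{p\mid q}(1+8p^{-1/2}).
\end{equation}
The function $\Pi_D$ is periodic, but its period is too long for the large
sieve. We first replace it by a function whose frequencies have denominators
at most $D$. The device of averaging the nonnegative function $1*\chi$ is
standard.

\begin{lemma}\label{lem:multiplier}
Put
\[
 \Xi(n)=\frac1{\log D}\sum_{\substack{m\le D\\m\text{ odd}}}
 \frac1m\sum_{d\mid m}\leg nd.
\]
Then $\Xi(n)\asymp\Pi_D(n)$, uniformly for all integers $n$.
\end{lemma}
\begin{proof}
The function $r(m)=\sum_{d\mid m}(n/d)$ is nonnegative and multiplicative on
odd $m$. Let $\sum^{(y)}$ denote summation over odd $m$ with no prime factor
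exceeding $y$. For $y\ge3$,
\[
 Z(y):=\sum\nolimits^{(y)}\frac{r(m)}m
 =\Pi_y(n)\prod_{2<p\le y}\Bigl(1-\frac1p\Bigr)^{-1}\asymp\Pi_y(n)\log y.
\]
The inequality $\Xi(n)\le Z(D)/\log D$ gives the upper bound.

For the lower bound take $y=D^{1/6}$. Logarithmic differentiation of the
Euler product gives, for large $X$,
\[
 \sum\nolimits^{(y)}\frac{r(m)\log m}m
 \le2Z(y)\sum_{p\le y}\frac{\log p}{p-1}\le3Z(y)\log y=\tfrac12Z(y)\log D.
\]
So the terms with $m>D$ make up at most half of $Z(y)$. It follows that
$\Xi(n)\gg\Pi_y(n)$, and $\Pi_y(n)\asymp\Pi_D(n)$ by Mertens' theorem.
\end{proof}

\begin{lemma}\label{lem:weighted}
Let $\Phi(n)=\sum_{q\le P}\sum^*_{a\bmod q}z_{a/q}\e(-an/q)$, with arbitrary
complex coefficients. Then
\begin{equation}\label{eq:weighted}
 \sum_{\substack{X<n\le2X\\n\text{ nonsquare}}}\frac{|\Phi(n)|^2}{\SSS(n)^2}
 \ll X\sum_{q\le P}h(q)\prim_{a\bmod q}|z_{a/q}|^2.
\end{equation}
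\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:singular} and \ref{lem:multiplier}, the left side is
$\ll\sum_{X<n\le2X}|\Xi(n)\Phi(n)|^2$. The symbol $(n/d)$ has period $d$
in $n$. Hence $\Xi\Phi$ is a combination of characters $\e(-an/q)$ with
$q\le PD=Y$. By \eqref{eq:LS-dual}, Parseval's identity over a period, and
Lemma~\ref{lem:multiplier},
\[
 \sum_{X<n\le2X}|\Xi(n)\Phi(n)|^2\ll X\,\E|\Xi\Phi|^2\ll X\,\E|\Pi_D\Phi|^2.
\]

We estimate the last mean one prime at a time. For $2<p\le D$ put
$u_p(n)=(1-(n/p)/p)^{-1}$, and put $u_p=1$ for all other primes. Write
$u_p^2=1+\delta_p$. For $2<p\le D$,
\[
 |\delta_p|\le\frac{2p-1}{(p-1)^2}\le\frac4p,\qquad
 0\le\E\delta_p=\frac{p-1}{2p}\cdot\frac{6p^{-2}-2p^{-4}}{(1-p^{-2})^2}
 \le\frac4{p^2}.
\]
Let $f$ be a function on $\Z/p^j\Z$, with $j\ge1$. Put $f_0=\E f$ and
$\|f_1\|_2^2=\E|f-f_0|^2$. Then, for every $p$,
\begin{align*}
 \E|u_pf|^2
 &\le\Bigl(1+\frac4{p^2}\Bigr)|f_0|^2+\frac8p|f_0|\,\|f_1\|_2
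      +\Bigl(1+\frac4p\Bigr)\|f_1\|_2^2\\
 &\le(1+8p^{-3/2})\Bigl(|f_0|^2+(1+8p^{-1/2})\|f_1\|_2^2\Bigr),
\end{align*}
where we used $2xy/p\le p^{-3/2}x^2+p^{-1/2}y^2$.

Inequalities between positive semidefinite Hermitian forms are preserved by
tensor products. Choose a modulus divisible by every $q\le P$, and factor it
by the Chinese remainder theorem. For reduced $a/q$, the character
$\e(-an/q)$ has a nontrivial component at $p$ exactly when $p\mid q$.
Therefore
\[
 \E|\Pi_D\Phi|^2\le\prod_p(1+8p^{-3/2})\cdot
 \sum_{q\le P}h(q)\prim_{a\bmod q}|z_{a/q}|^2.
\]
The product converges, and \eqref{eq:weighted} follows.
\end{proof}

\section{Two estimates for character sums over primes}

For a character $\chi$ of modulus at most $Y$, define
\[
 S_\chi(\beta)=\sum_p(\log p)\chi(p)w(p/X)\e(p\beta),\qquad
 E_\chi(\beta)=S_\chi(\beta)-\delta_\chi V(\beta),
\]
where $\delta_\chi$ is $1$ for principal $\chi$ and $0$ otherwise. All primes
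in the sum exceed $Y$, so these functions depend only on the primitive
character inducing $\chi$. For $q\le Y$ and $(a,q)=1$ put
\[
 A_q(a,\beta)=S(a/q+\beta)-\frac{\mu(q)}{\ph(q)}V(\beta)
 =\frac1{\ph(q)}\sum_{\chi\bmod q}\tau(\overline\chi)\chi(a)E_\chi(\beta).
\]
If $\chi$ has conductor $r$ and modulus $rs$, then $|\tau(\chi)|^2$ is
$r\mu^2(s)$ when $(r,s)=1$, and is zero otherwise. Orthogonality gives
\begin{equation}\label{eq:orth}
 \prim_{a\bmod q}|A_q(a,\beta)|^2
 =\sum_{\substack{rs=q\\(r,s)=1}}\frac{r\mu^2(s)}{\ph(r)\ph(s)}
 \prim_{\psi\bmod r}|E_\psi(\beta)|^2
 \le\frac q{\ph(q)}\sum_{\chi\bmod q}|E_\chi(\beta)|^2.
\end{equation}
The equality also holds with $S(a/q+\beta)$ and $S_\psi$ in place of $A_q$
and $E_\psi$.

\begin{lemma}\label{lem:explicit}
Let $\psi$ be primitive of conductor $r\le Y$. For all real $\beta$,
\begin{equation}\label{eq:pointwise}
 E_\psi(\beta)\ll Y\LL(1+X|\beta|)^2.
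\end{equation}
For $X^{-1}\le\xi\le X^{-1/3}$ and every $\eps>0$,
\begin{equation}\label{eq:beta-mean}
 \int_{-\xi}^\xi|E_\psi(\beta)|^2\,d\beta\ll_\eps\xi X^{1+\eps}.
\end{equation}
\end{lemma}
\begin{proof}
Put $B=1+X|\beta|$ and
$\widetilde w_\beta(s)=\int_0^\infty w(t/X)\e(\beta t)t^{s-1}\,dt$.
Integration by parts in $\log t$ gives
\[
 \widetilde w_\beta(\sigma+i\tau)\ll_AX^\sigma(1+|\tau|/B)^{-A}
 \qquad(-1/2\le\sigma\le2).
\]
Integrate $-\widetilde w_\beta(s)L'(s,\psi)/L(s,\psi)$ along $\Ree s=2$, and
move the line to $\Ree s=-1/2$, where $L'/L\ll\log(r(|\tau|+2))$. Proper
prime powers contribute $O(Y)$, and a possible zero at $s=0$ contributes
$O(1)$. We obtain
\[
 E_\psi(\beta)=-\sum_\rho\widetilde w_\beta(\rho)
 +O\bigl(Y+Y^{-1}B\log(2rB)\bigr).
\]
By \eqref{GRH} and the local zero count, the sum over the nontrivial zeros
$\rho=1/2+i\gamma$ is $O(YB\log(2rB))$. This proves \eqref{eq:pointwise}.

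For \eqref{eq:beta-mean} we may assume $\eps<1/3$. When $|\beta|\le\xi$, the
error term above is $O(Y)$, and the zeros with
$|\gamma|>\Gamma:=\xi X^{1+\eps/2}$ contribute negligibly. For the other
zeros, Plancherel's theorem gives
\begin{align*}
 \int_\R\Bigl|\sum_{|\gamma|\le\Gamma}\widetilde w_\beta(\rho)\Bigr|^2d\beta
 &=\int_0^\infty w(t/X)^2\Bigl|\sum_{|\gamma|\le\Gamma}t^{i\gamma}\Bigr|^2
   \frac{dt}t\\
 &\ll\sum_{|\gamma|,|\gamma'|\le\Gamma}(1+|\gamma-\gamma'|)^{-2}
 \ll\Gamma\LL^2.\qedhere
\end{align*}
\end{proof}

The second estimate is a case of the Bombieri--Davenport inequality
\cite{BD}. We include its short proof.

\begin{lemma}\label{lem:BD}
Uniformly for real $\beta$,
\begin{equation}\label{eq:BD}
 \sum_{1<r\le P}\prim_{\psi\bmod r}|E_\psi(\beta)|^2\ll X^2\LL/\ell.
\end{equation}
\end{lemma}
\begin{proof}
Sum the version of \eqref{eq:orth} for $S$ over $q\le Y$. Use the classical
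inequality
\[
 \sum_{\substack{s\le Y/r\\(s,r)=1}}\frac{\mu^2(s)}{\ph(s)}
 \ge\frac{\ph(r)}r\log\frac Yr
\]
on one side, and \eqref{eq:LS} on the other. This gives
\[
 \sum_{r\le Y}\log\frac Yr\prim_{\psi\bmod r}|S_\psi(\beta)|^2
 \ll X\sum_{p\le3X}\log^2p\ll X^2\LL.
\]
For $1<r\le P$ we have $S_\psi=E_\psi$ and $\log(Y/r)\ge\ell/4$.
\end{proof}

The two estimates are combined at a cutoff that depends on the small prime
factors of the conductor.

\begin{lemma}\label{lem:combined}
For all real $\beta$,
\[
 \mathcal A(\beta):=\sum_{q\le P}\frac{h(q)}q\prim_{a\bmod q}|A_q(a,\beta)|^2
 \ll X^{3/2}\LL^{3/2}\ell^{-1/2}(1+X|\beta|)^4.
\]
\end{lemma}
\begin{proof}
Put $h_1(r)=h(r)r/\ph(r)$. The series $\sum_sh(s)/(s\ph(s))$ converges, so
\eqref{eq:orth} yields
\[
 \mathcal A(\beta)\ll\sum_{r\le P}\frac{h_1(r)}r
 \prim_{\psi\bmod r}|E_\psi(\beta)|^2.
\]
We can write $h_1^3=1*g$, where $g$ is multiplicative, supported on squarefree
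integers, and satisfies $0\le g(p)\ll p^{-1/2}$. Hence
$\sum_{r\le t}h_1(r)^3\ll t$.

Set $U=Y/\sqrt{\LL\ell}$. Since $h_1\ge1$,
\[
 \sum_{r:\ r\le Uh_1(r)}h_1(r)
 \le\sum_{r\le U}h_1(r)^3+U^2\sum_{r>U}\frac{h_1(r)^3}{r^2}\ll U.
\]
By \eqref{eq:pointwise}, the conductors with $r\le Uh_1(r)$ therefore
contribute $O(UX\LL^2(1+X|\beta|)^4)$. Every other conductor has $r>1$ and
$h_1(r)/r<1/U$. By \eqref{eq:BD}, these contribute $O(X^2\LL/(U\ell))$.
Finally,
\[
 UX\LL^2=\frac{X^2\LL}{U\ell}=X^{3/2}\LL^{3/2}\ell^{-1/2}.\qedhere
\]
\end{proof}

\section{Completion of the exceptional-set bound}

In the definition of $R(n)$, write $\Theta=\Theta_P+(\Theta-\Theta_P)$.
Unfold the sum defining $\Theta_P$ and apply \eqref{eq:principal}. For
$X<n\le2X$ this gives
\[
 R(n)=\kappa Y\SSS_P(n)+R_1(n)+R_2(n),
\]
where
\begin{align*}
 R_1(n)&=\int_\R W(\beta)\e(-n\beta)
 \sum_{q\le P}\prim_{a\bmod q}g_q(a)A_q(a,\beta)\e(-an/q)\,d\beta,\\
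 R_2(n)&=\int_0^1S(\alpha)\bigl(\Theta(\alpha)-\Theta_P(\alpha)\bigr)
 \e(-n\alpha)\,d\alpha.
\end{align*}
Let $\sum'$ denote summation over the nonsquares in $(X,2X]$.
Lemmas~\ref{lem:model} and \ref{lem:singular}, with Parseval's identity, give
\[
 \sum\nolimits'\frac{|R_2(n)|^2}{\SSS(n)^2}
 \ll\ell^2\,\frac XP\int_0^1|S(\alpha)|^2\,d\alpha
 \ll X^{3/2}\LL^{5/4}\ell^2.
\]
For $R_1$, use Minkowski's inequality, and then Lemma~\ref{lem:weighted} with
$z_{a/q}=g_q(a)A_q(a,\beta)$. By \eqref{eq:gauss}, \eqref{eq:VW} and
Lemma~\ref{lem:combined},
\[
 \left(\sum\nolimits'\frac{|R_1(n)|^2}{\SSS(n)^2}\right)^{1/2}
 \ll\int_\R|W(\beta)|\bigl(X\mathcal A(\beta)\bigr)^{1/2}d\beta
 \ll\bigl(X^{3/2}\LL^{3/2}\ell^{-1/2}\bigr)^{1/2}.
\]
Together these prove
\begin{equation}\label{eq:mean-square}
 \sum\nolimits'\left|\frac{R(n)-\kappa Y\SSS_P(n)}{\SSS(n)}\right|^2
 \ll X^{3/2}\LL^{3/2}\ell^{-1/2}.
\end{equation}

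By Lemma~\ref{lem:singular}, $\SSS_P(n)\ge\SSS(n)/2$ for every $n$ in this sum
once $X$ is large. An exceptional $n$ has $R(n)=0$, so it contributes at least
$\kappa^2X/4$ to \eqref{eq:mean-square}. The squares in the range number
$O(Y)$. Hence
\[
 E_\square(2X)-E_\square(X)\ll X^{1/2}\LL^{3/2}\ell^{-1/2}.
\]
Adding these bounds over powers of two $X\le N$ proves Theorem~\ref{thm:main}.
\qed

\section{Short intervals: a cutoff and the major arcs}

It suffices to prove Theorem~\ref{thm:short} for $0<\eta\le1/20$ and large
$N=X$. From now on, constants may depend on $\eta$. Put
\[
 K=X^{\eta/12},\qquad H=X/K^{12},\qquad P_0=Y/K^{10},\qquad
 y=\tfrac12\log K,\qquad M=\prod_{2<p\le y}p.
\]
Then $H=X^{1-\eta}$, $M\le4^y\le K$, and $y\ge\LL^{1/4}$. Let $\mathcal E$ be
the set of nonsquare exceptional integers in $(X,X+H]$; we may suppose it is
nonempty. Write
\[
 \Sigma=\sum_{n\in\mathcal E}\SSS(n),\qquad
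 C(\alpha)=\sum_{n\in\mathcal E}\e(-n\alpha).
\]
Since $R$ vanishes on $\mathcal E$,
\begin{equation}\label{eq:vanishing}
 \int_0^1S(\alpha)\Theta(\alpha)C(\alpha)\,d\alpha=0.
\end{equation}

We split this integral with a smooth cutoff of period $1/M$. For $J\ge1$ let
\[
 \NN(J)=\{\alpha:\ \|q\alpha\|\le J/Y\text{ for some }1\le q\le P_0\}.
\]
Fix $w_0\in C_c^\infty((-1,1))$ with $w_0(0)=1$, and put
$F(\alpha)=\sum_jw_0(jK/H)\e(j\alpha)$. Then
\[
 \int_0^1F(\alpha)\,d\alpha=1,\qquad
 F(\alpha)\ll_A(H/K)(1+\|\alpha\|H/K)^{-A}.
\]
Let $\Omega_0$ be the convolution, on $\R/\Z$, of $F$ with the indicator of
the complement of $\NN(2K^4)$. Define $\Omega(\alpha)=\Omega_0(M\alpha)$.
Then $\Omega\ll1$, and $\Omega$ is a trigonometric polynomial whose frequencies
are multiples of $M$ of absolute value less than $H$.

The kernel $F$ is negligible for $\|\alpha\|\ge K^2/H=K^4/(P_0Y)$. Moving
$\alpha$ by less than this amount changes $\|q\alpha\|$ by less than $K^4/Y$
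when $q\le P_0$. Consequently
\begin{equation}\label{eq:cutoff}
 \begin{aligned}
 &\Omega(\alpha)\text{ is negligible if }M\alpha\in\NN(K^4),\\
 &1-\Omega(\alpha)\text{ is negligible if }M\alpha\notin\NN(3K^4).
 \end{aligned}
\end{equation}

\begin{lemma}\label{lem:short-major}
We have
\[
 \int_0^1S\Theta C(1-\Omega)\,d\alpha
 =(\kappa+o(1))Y\Sigma+O\bigl(X^{3/4}\Sigma^{1/2}\bigr).
\]
\end{lemma}
\begin{proof}
Let $\mathcal Q=\{q:\ q/(q,M)\le P_0\}$. Every $q\in\mathcal Q$ satisfies
$q\le Y/K^9$. Let $\M$ be the union modulo $1$ of the arcs
\[
 \alpha=a/q+\beta,\qquad q\in\mathcal Q,\quad(a,q)=1,\quad
 |\beta|\le3K^4/(qY).
\]
These arcs are disjoint. Suppose $M\alpha\in\NN(3K^4)$. Then
$|M\alpha-a_0/q_0|\le3K^4/(q_0Y)$ for some reduced $a_0/q_0$ with
$q_0\le P_0$. The reduced form $a/q$ of $a_0/(Mq_0)$ has $q\le Mq_0$ and
$q/(q,M)=q_0$, so $\alpha\in\M$. By \eqref{eq:cutoff}, we may therefore
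restrict the integral to $\M$.

On $\M$ put $T(\alpha)=\mu(q)g_q(a)V(\beta)W(\beta)/\ph(q)$. We claim that
\begin{equation}\label{eq:short-L2}
 \int_\M|S\Theta-T|^2\,d\alpha\ll X^{3/2}K^{-1/2}.
\end{equation}
First let $|\beta|\le1/(2qY)$. By Lemma~\ref{lem:theta},
$S\Theta-T=g_q(a)W(\beta)A_q(a,\beta)$ up to a negligible error. By
\eqref{eq:gauss}, \eqref{eq:orth} and \eqref{eq:pointwise}, this part of the
integral is
\[
 \ll\sum_{q\in\mathcal Q}X\LL^2\int_\R|W(\beta)|^2(1+X|\beta|)^4\,d\beta
 \ll X^{3/2}\LL^2K^{-9}.
\]

Next let $|\beta|>1/(2qY)$. Then $X|\beta|\ge K^9/2$, so $V(\beta)$ and
$W(\beta)$ are negligible. Choose a reduced $a'/q'$ with $q'\le2Y$ and
$|\alpha-a'/q'|\le1/(2q'Y)$. It differs from $a/q$, and so
\[
 \frac1{qq'}\le\frac{3K^4}{qY}+\frac1{2q'Y}.
\]
This forces $q'\ge Y/(6K^4)$, and Lemma~\ref{lem:theta} gives
$|\Theta(\alpha)|^2\ll YK^4$. Now use \eqref{eq:orth} and
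\eqref{eq:beta-mean}, with $\xi=3K^4/(qY)$. This part of the integral is
\[
 \ll_\eps\sum_{q\in\mathcal Q}YK^4\cdot q\cdot\frac{K^4}{qY}X^{1+\eps}
 \ll X^{3/2+\eps}K^{-1}.
\]
Taking $\eps$ small proves \eqref{eq:short-L2}.

Lemma~\ref{lem:singular} gives $|\mathcal E|\ll\ell\Sigma$. By
\eqref{eq:short-L2} and Cauchy's inequality, replacing $S\Theta$ by $T$
therefore costs $O(X^{3/4}\Sigma^{1/2})$.

The function $T$ is negligible when $|\beta|>K/X$. When $|\beta|\le K/X$, the
integer $q_0=q/(q,M)$ satisfies $\|q_0M\alpha\|\le P_0K^2/X\le K^4/Y$, so
$\Omega(\alpha)$ is negligible. We may thus delete the factor $1-\Omega$ and
extend each integral over $\beta$ to $\R$. By \eqref{eq:principal}, the
contribution of $n\in\mathcal E$ is then $\kappa Y$ times
\[
 \sum_{\substack{q\in\mathcal Q\\q\text{ odd}}}\frac{\mu(q)}{\ph(q)}\leg nq
 =\SSS_{P_0}(nM^2)\prod_{p\mid M}\left(1-\frac{(n/p)}{p-1}\right)
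 =\SSS(n)+O(\LL X^{-1/6}).
\]
Here Lemma~\ref{lem:singular} was applied to the nonsquare $nM^2$. Since
$\SSS(n)\gg1/\ell$, the lemma follows.
\end{proof}

\section{Short intervals: sifting the remaining part}

Write $C(\alpha)\Omega(\alpha)=\sum_nc_n\e(-n\alpha)$. The coefficients vanish
unless $X-H<n<X+2H$. Multiplication by $\Omega$ preserves the residue class of
each frequency modulo $M$, and $\Pi_y(n)$ depends only on $n\bmod M$. Apply
Parseval's identity in each class. With Lemma~\ref{lem:singular}, this gives
\begin{equation}\label{eq:c-norm}
 \sum_n\frac{|c_n|^2}{\Pi_y(n)}\ll\sum_{n\in\mathcal E}\frac1{\Pi_y(n)}
 \ll\Sigma.
\end{equation}
Put $f(m)=\sum_kv(k/Y)c_{m+k^2}$, a function supported on positive integers.
Let $\nu$ and $z$ be as in \eqref{eq:sieve}, with our present value of $K$.
Since $\nu\ge0$ and $\nu(p)=1$ for $p>K$, Cauchy's inequality gives
\begin{equation}\label{eq:cauchy}
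 \left|\int_0^1S\Theta C\Omega\,d\alpha\right|^2
 =\Bigl|\sum_p(\log p)w(p/X)f(p)\Bigr|^2
 \ll X\LL\sum_m\nu(m)|f(m)|^2.
\end{equation}
The next lemma recovers the factor $\LL$ in this bound.

\begin{lemma}\label{lem:sifted}
We have $\sum_m\nu(m)|f(m)|^2\ll Y\Sigma/\LL$.
\end{lemma}
\begin{proof}
Expand the square and put $n=m+k^2$. The sum becomes
\begin{equation}\label{eq:expanded}
 \sum_u\sum_n\overline{c_n}\sum_k
 v\Bigl(\frac kY\Bigr)v\Bigl(\frac{k+u}Y\Bigr)\nu(n-k^2)\,c_{n+2uk+u^2}.
\end{equation}
A nonzero term has $|u|(2k+u)<3H$ and $2k+u>Y/2$. We may therefore restrict
to $|u|\le6H/Y$.

Suppose $u\ne0$. Expand $\nu$, and insert
$c_j=\int_0^1C(\alpha)\Omega(\alpha)\e(j\alpha)\,d\alpha$ for the last factor.
The sum over $k$ is then a combination, with coefficients $\lambda_d$, of the
integrals
\[
 \int_0^1C(\alpha)\Omega(\alpha)\e\bigl((n+u^2)\alpha\bigr)
 \sum_{k\equiv b\ (\mathrm{mod}\ d)}
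 v\Bigl(\frac kY\Bigr)v\Bigl(\frac{k+u}Y\Bigr)\e(2uk\alpha)\,d\alpha,
\]
where $d\le K$ and $b^2\equiv n\pmod d$. By Poisson summation, the inner sum is
\[
 \ll_AY\bigl(1+\|2ud\alpha\|Y/d\bigr)^{-A}.
\]
It is negligible unless $\|2ud\alpha\|\le K^2/Y$. In that case
\[
 \|2ud\cdot M\alpha\|\le K^3/Y,\qquad 1\le2|u|d\le12HK/Y\le P_0.
\]
So $M\alpha\in\NN(K^4)$, and $\Omega(\alpha)$ is negligible by
\eqref{eq:cutoff}. Thus the integrand is negligible for every $\alpha$, and so
is the total contribution of $u\ne0$.

Now let $u=0$, and fix $n$ with $X-H<n<X+2H$. Let $\gamma_n(d)$ be the number
of square roots of $n$ modulo $d$, divided by $d$. Then $\gamma_n(2)=1/2$ and
$\gamma_n(p)=(1+(n/p))/p$ for odd $p$. By \eqref{eq:sieve} and Mertens'
theorem,
\[
 \sum_kv(k/Y)^2\nu(n-k^2)
 =Y\int_\R v^2\cdot\sum_d\lambda_d\gamma_n(d)+O(K^2)
 \ll\frac Y{\Pi_z(n)\log z}+K^2.
\]
We have $\log z\asymp\LL$ and $y<z$. Moreover $\Pi_z(n)\gg\Pi_y(n)$. For
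nonsquare $n$ this follows from Lemma~\ref{lem:singular}; for square $n$ it
holds because every factor of $\Pi_z(n)$ is at least $1$. The last display is
therefore $O(Y/(\LL\,\Pi_y(n)))$. By \eqref{eq:c-norm}, the terms of
\eqref{eq:expanded} with $u=0$ contribute $O(Y\Sigma/\LL)$.
\end{proof}

Lemma~\ref{lem:sifted} and \eqref{eq:cauchy} show that
$\int_0^1S\Theta C\Omega\,d\alpha\ll X^{3/4}\Sigma^{1/2}$. Combining this with
\eqref{eq:vanishing} and Lemma~\ref{lem:short-major}, we find
\[
 Y\Sigma\ll X^{3/4}\Sigma^{1/2},
\]
that is, $\Sigma\ll Y$. Hence $|\mathcal E|\ll\ell\Sigma\ll Y\ell$. The interval
contains $O(Y)$ squares, so Theorem~\ref{thm:short} is proved. \qed

\begin{remark}
The exponent $3/2$ in Theorem~\ref{thm:main} comes from conductors near
$Y/\sqrt{\LL\ell}$. There \eqref{eq:pointwise} and \eqref{eq:BD} have equal
strength, and each exceeds the expected mean square of $E_\psi$ by a factor of
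order $\LL$. We have not been able to improve either estimate in that range.
Theorem~\ref{thm:short} avoids the difficulty because the differences $u$ in
\eqref{eq:expanded} are smaller than $Y$ by a power of $X$. This fails when the
exceptional integers are spread over the whole of $(X,2X]$.
\end{remark}

\end{document}
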